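# Minimal fields of definition and tame representation type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benson and Reichstein proved that a module over a finite-dimensional algebra has a minimal field of definition when it is given over a separable algebraic extension of a $C_1$ base field. Scavia removed the separability hypothesis. We treat arbitrary extensions. Over an algebraically closed base field, all modules have minimal fields of definition if and only if the algebra is tame. Over any base field we give a necessary and sufficient condition in terms of tameness and Schur indices, and we compute these indices when the base field is perfect. We also determine exactly which transcendental extensions satisfy the Benson–Reichstein existence theorem for all algebras.

## 1. Introduction

Let $F$ be a field with algebraic closure $k$, and let $A$ be a finite-dimensional $F$-algebra. For an extension $K/F$, modules over $A_K=K\otimes_FA$ are finite-dimensional over $K$ unless stated otherwise. An $A_K$-module $M$ *descends* to an intermediate field $L$ if $M\cong N_K$ for some $A_L$-module $N$. We then call $L$ a *field of definition*. It is *minimal* if it is contained in every field of definition.

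### Previously known results

A field has *dimension* $\le1$ if all its algebraic extensions have trivial Brauer group. Every $C_1$-field has this property.

* Benson and Reichstein [BR, Theorem 1.1] proved that $M$ has a minimal field of definition if $F$ is $C_1$ and $K/F$ is separable algebraic. Their published version allows $F$ of dimension $\le1$.
* They proved the same for $A$ of finite representation type, provided $F$ is perfectly closed in $K$ [BR, Theorem 1.2].
* Scavia [Sc, Corollary 4.6] proved existence for $F$ of dimension $\le 1$ and every algebraic extension $K/F$. Using methods of Biswas, Dhillon and Hoffmann [BDH], he identified the minimal field with the *field of moduli* $F(M)$.

These are the strongest general existence results I know. They all concern modules that descend to a finite extension of $F$.

### New results

Say that $A$ has property **(MF)** if, for every field extension $K/F$, every $A_K$-module has a minimal field of definition. Throughout, "tame" includes finite representation type.

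**Theorem A.** *Let $F$ be algebraically closed. The following are equivalent.*

1. *$A$ is tame.*
2. *$A$ has (MF).*
3. *Every module over $A_{F(u,v)}$ has a minimal field of definition, where $u,v$ are independent variables.*

*When these hold, the minimal field of definition of $M$ is $F(M)$. If $M$ is absolutely indecomposable, this field is $F$ or a rational function field in one variable over $F$.*

Over other base fields, even finite ones, tameness is not sufficient. For an absolutely indecomposable module $M$, define the *Schur index* $s(M)$ to be the least $d\geq1$ such that $M^d$ descends to $F(M)$.

An $A_k$-module, possibly infinite-dimensional, is *endofinite* if it has finite length over its endomorphism ring. The infinite-dimensional indecomposable endofinite modules are called *generic*. If $A_k$ is tame, a theorem of Crawley-Boevey makes each generic module into an absolutely indecomposable $A_{k(T)}$-module (see §4). Thus $s(G)$ is defined for every indecomposable endofinite $A_k$-module $G$.

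**Theorem B.** *Let $F$ be any field.*

1. *$A$ has (MF) if and only if $A_k$ is tame and $s(G)=1$ for every indecomposable endofinite $A_k$-module $G$. If $F$ has dimension $\le1$, only the generic $G$ need be checked.*
2. *If $F$ is perfect and $A_k$ is tame, then for every indecomposable endofinite $A_k$-module $G$,*
$$s(G)=\gcd\{\operatorname{length}_{\operatorname{End}_{A_k}(G)}\operatorname{Hom}_A(X,G)\;:\;X\text{ a finite-dimensional }A\text{-module}\}.$$

One can instead fix the extension and vary the algebra.

**Theorem C.** *Let $F$ be any field and let $K/F$ be an extension that is not algebraic. The following are equivalent.*

1. *For every finite-dimensional $F$-algebra $A$, every $A_K$-module has a minimal field of definition.*
2. *This holds for the path algebra of the Kronecker quiver with three arrows.*
3. *$F$ is algebraically closed and $\operatorname{trdeg}_FK=1$.*

For $F$ of dimension $\le1$, Theorem C and Scavia's result together determine all extensions for which the existence statement of [BR, Theorem 1.1] holds.

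The essential dimension $\operatorname{ed}(M)$ is the least transcendence degree over $F$ of a field of definition. Let $r_A(n)$ be its maximum over all $K$ and all $A_K$-modules of dimension at most $n$. For representation-infinite tame algebras, Scavia proved $cn-1\le r_A(n)\le 2n-1$ for some $c>0$. He computed $r_A(n)$ for tame quivers and left open the existence of $\lim r_A(n)/n$ in general [Sc, §1]. We settle this for finite-dimensional algebras over algebraically closed fields.

**Corollary D.** *Let $F$ be algebraically closed and $A$ tame. Let $e$ be the least dimension in which $A$ has infinitely many indecomposable modules up to isomorphism, with $e=\infty$ if there is none. Then $r_A(n)=\lfloor n/e\rfloor$ for all $n$.*

Section 7 makes Theorem B explicit for hereditary algebras and group algebras.

## 2. Fields of moduli and Schur indices

This section is an elementary version of the residual gerbe formalism of [BDH, §5] and [Sc, §4], combined with the orbit-sum argument of [BR]. We include proofs because inseparability matters later.

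Let $\Omega\supseteq k$ be an algebraically closed field containing the fields under discussion. We use the Krull–Schmidt theorem freely. We also use the Noether–Deuring theorem, which says that modules that become isomorphic over an extension field are already isomorphic. In particular, for $L\subseteq K$, an $A_K$-module $M$ descends to $L$ if and only if $M_\Omega$ does. This gives the following test.

> $(*)$ If $M$ descends to $E_1$ and to $E_2$ but not to $E_1\cap E_2$, then neither $M$ nor any scalar extension of $M$ has a minimal field of definition.

For $\sigma\in\operatorname{Aut}(\Omega/F)$, let ${}^\sigma M$ be the module obtained by applying $\sigma$ to the matrices of an $A_\Omega$-module $M$. For an indecomposable module $N$, let $\Delta(N)$ be the division algebra $\operatorname{End}(N)/\operatorname{rad}\operatorname{End}(N)$.

**Lemma 2.1.** *Let $N$ be an indecomposable $A_L$-module. Suppose $\Delta(N)$ has centre $Z$ and degree $d$ over $Z$. Then*
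$$N_\Omega\cong(M_1\oplus\dots\oplus M_r)^d,\qquad r=[Z:L]_{\rm sep},$$
*where the $M_i$ are pairwise non-isomorphic indecomposables, conjugate under $\operatorname{Aut}(\Omega/L)$. In particular, $N_\Omega$ is indecomposable if $L$ is separably closed.*

*Proof.* The semisimple quotient of $\operatorname{End}(N_\Omega)=\operatorname{End}(N)\otimes_L\Omega$ is that of $\Delta(N)\otimes_L\Omega$. It is a product of copies of $\mathrm M_d(\Omega)$ indexed by the $L$-embeddings $Z\to\Omega$, and $\operatorname{Aut}(\Omega/L)$ permutes these transitively. The simple factors correspond to the isomorphism classes of indecomposable summands, and their matrix sizes are the multiplicities. ∎

Let $M$ be an $A_\Omega$-module of dimension $n$. A basis of $M$ gives an $\Omega$-point of the affine space $V=\operatorname{Hom}_F(A,\mathrm M_n)$ over $F$. Let $I_M\subseteq\Omega[V]$ be the ideal of polynomials vanishing on its $\mathrm{GL}_n(\Omega)$-orbit.

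Choose monomials forming a basis of $\Omega[V]/I_M$, and express all other monomials in this basis. Let $F(M)$ be the field generated over $F$ by the resulting coefficients. This is Weil's construction: $F(M)$ is the smallest field containing $F$ over which $I_M$ is defined, and $\sigma(I_M)=I_M$ if and only if $\sigma$ fixes $F(M)$ pointwise. Since $I_M$ is finitely generated, so is $F(M)/F$. Replacing the base field $F$ by a larger field $L$ replaces $F(M)$ by the compositum $L\cdot F(M)$.

**Lemma 2.2.** *Put $E=F(M)$.*

1. *$E$ is contained in every field of definition of $M$, and it is unchanged when $\Omega$ is enlarged.*
2. *${}^\sigma M\cong M$ if and only if $\sigma$ fixes $E$ pointwise.*
3. *$M$ descends to a finite separable extension of $E$.*
4. *After enlarging $\Omega$, the module $M$ descends to a field in which $E$ is algebraically closed.*

*Proof.* (1) The ideal $I_M$ is the kernel of the map $\Omega[V]\to\Omega[\mathrm{GL}_n]$ induced by the orbit map. If the matrices of $M$ have entries in $L$, this map is defined over $L$. Kernels commute with field extension.

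(2) We have $I_{{}^\sigma M}=\sigma(I_M)$. An orbit is open and dense in its closure, so the closure determines it.

(3), (4) The orbit closure is $Y_\Omega$ for a geometrically integral closed subvariety $Y\subseteq V_E$. The points of $Y$ over the separable closure $E^s$ are dense in $Y_\Omega$, so one of them lies in the orbit. This gives (3). The generic point of $Y_\Omega$ also lies in the orbit. Its coordinates generate the regular extension $E(Y)$ of $E$, which gives (4). ∎

For an $A_K$-module $M$ we put $F(M)=F(M_\Omega)\subseteq K$.

Now let $M$ be an indecomposable $A_\Omega$-module and let $L\supseteq F(M)$. Take a model of $M$ over a finite Galois extension $L'/L$ and restrict scalars to $L$. By Lemma 2.2(2), the result becomes $M^{[L':L]}$ over $\Omega$. Hence there is an indecomposable $A_L$-module $N$ with
$$N_\Omega\cong M^d \tag{2.1}$$
for some $d$. If $N'$ is an $A_L$-module with $N'_\Omega\cong M^j$, then $(N')^d\cong N^j$, so $N'$ is a direct sum of copies of $N$. Thus $N$ is unique, and $M^j$ descends to $L$ exactly when $d\mid j$.

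For $L=F(M)$ we get $d=s(M)$. By Lemma 2.1, $s(M)$ is then the degree of $\Delta(N)$, whose centre is purely inseparable over $F(M)$. In particular,
$$s(M)=1\quad\text{whenever }F(M)\text{ has dimension}\le1. \tag{2.2}$$

**Lemma 2.3.** *Let $M=\bigoplus_iM_i^{n_i}$, where the $M_i$ are pairwise non-isomorphic indecomposable $A_\Omega$-modules and $n_i\ge1$.*

1. *Each $F(M_i)$ is contained in the separable closure of $F(M)$.*
2. *If $M=M_1^{n_1}$, then $F(M_1)\subseteq F(M)$.*
3. *If $s(M_i)=1$ for all $i$, then $M$ descends to $F(M)$.*

*Proof.* Put $E=F(M)$. The module $M$ descends to $E^s$. By Lemma 2.1, so does each $M_i$. This proves (1).

By Lemma 2.2(2), $\operatorname{Gal}(E^s/E)$ permutes the classes of the $M_i$ and preserves their multiplicities. The stabiliser of $M_i$ is $\operatorname{Gal}(E^s/E_i)$, where $E_i=E\cdot F(M_i)$. This proves (2).

In (3), each $M_i$ has a model over $E_i$. Restricting its scalars to $E$ gives a model of the direct sum of the distinct conjugates of $M_i$. The module $M$ is a direct sum of such orbit sums. ∎

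**Proposition 2.4.** *The following are equivalent.*

1. *$A$ has (MF).*
2. *Every module $M$ over every $A_K$ descends to $F(M)$.*
3. *$s(M)=1$ for every $\Omega$ and every indecomposable $A_\Omega$-module $M$.*

*If they hold, then $A_L$ has (MF) over the base field $L$, for every extension $L/F$.*

*Proof.* Assume (1). A minimal field of definition of $M_\Omega$ contains $F(M)$ and lies in both fields given by Lemma 2.2(3) and (4). It therefore equals $F(M)$, and (2) follows.

Lemma 2.2(1) gives (2)⇒(1). The implication (2)⇒(3) is immediate, and (3)⇒(2) is Lemma 2.3(3). The last assertion follows from (2), since the field of moduli over $L$ is $L\cdot F(M)$. ∎

## 3. Algebraically closed base fields

We use the following *transfer principle*. A first-order statement with parameters in $k$ holds over $k$ if and only if it holds over $\Omega$. This is model completeness of algebraically closed fields. For modules of fixed dimensions, indecomposability, isomorphism, exactness and factorisation of maps are first-order conditions on matrices.

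In this section $F=k$. Let $R=k[T,1/f]$, and let $Q$ be an $A_k$–$R$-bimodule that is free of finite rank over $R$. For $\lambda\in\Omega$ with $f(\lambda)\ne0$, put
$$Q(\lambda,m)=Q\otimes_R\Omega[T]/(T-\lambda)^m .$$

The algebra $A$ is *tame* if, for each $n$, there are finitely many such bimodules $Q_j$ such that every indecomposable $A$-module of dimension $n$ is isomorphic to some $Q_j\otimes_{R_j} R_j/(T-\lambda)$. The finitely many exceptions often allowed in this definition can be covered by constant bimodules.

Drozd's theorem [Dr], [CB1] says that an algebra that is not tame is *wild*. In that case there is an $A$–$k\langle x,y\rangle$-bimodule, free of finite rank over $k\langle x,y\rangle$, whose tensor functor $\Phi$ preserves indecomposability of finite-dimensional modules and reflects isomorphism.

### Proof of Theorem A

(1)⇒(2). Let $M$ be an indecomposable $A_\Omega$-module. By transfer, $M\cong Q_j(\lambda,1)$ for some $j$ and some $\lambda\in\Omega$. (This use of transfer also appears in [Sc, §5], where it is credited to Kasjan.) Hence $k(M)\subseteq k(\lambda)$. By Lüroth's theorem, $k(M)$ is $k$ or a rational function field in one variable. By Tsen's theorem it has dimension $\le1$. So $s(M)=1$ by (2.2). Proposition 2.4 gives (2) and the final assertions of the theorem.

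(2)⇒(3) is trivial.

(3)⇒(1). Suppose $A$ is wild. The functor $\Phi$ commutes with scalar extension. By transfer, it preserves indecomposability over $\Omega$.

Choose a prime $\ell\ne\operatorname{char}k$ and a primitive $\ell$-th root of unity $\zeta$. Put
$$K=k(u,v),\qquad E=k(u^\ell,v^\ell),\qquad E_1=E(u),\qquad E_2=E(v).$$
Then $E_1\cap E_2=E$. Let $D$ be the generic symbol algebra
$$D=E\langle x,y\rangle/(x^\ell-u^\ell,\ y^\ell-v^\ell,\ yx-\zeta xy).$$
It is a central division algebra of degree $\ell$ over $E$, split by both $E_1$ and $E_2$.

Let $S$ be the simple $D_K$-module, regarded as a $K\langle x,y\rangle$-module, and put $M=\Phi(S)$. Since $S$ descends to $E_1$ and to $E_2$, so does $M$. Since $S_\Omega$ is simple, $M_\Omega$ is indecomposable.

Suppose $M\cong N_K$ for an $A_E$-module $N$. By Lemma 2.1, $Z=\Delta(N)$ is a purely inseparable field extension of $E$. From $D_K\cong S^\ell$ we obtain $\Phi(D)\cong N^\ell$. Right multiplication on $D$ then gives a homomorphism of $E$-algebras
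$$D^{\rm op}\longrightarrow\operatorname{End}(N^\ell)\longrightarrow \mathrm M_\ell(Z).$$
So $Z$ splits $D$. This is impossible, because $[Z:E]$ is prime to $\ell$. By $(*)$, $M$ has no minimal field of definition. ∎

### Proof of Corollary D

By Theorem A, $\operatorname{ed}(M)=\operatorname{trdeg}_kk(M)$. By transfer, every indecomposable $A_\Omega$-module of dimension less than $e$ descends to $k$. Every other indecomposable descends to some $k(\lambda)$. So if $\dim M\le n$, then $M_\Omega$ descends to a field of transcendence degree at most $\lfloor n/e\rfloor$. This field contains $k(M)$, which gives the upper bound.

Suppose $e<\infty$. Some bimodule $Q$ of rank $e$ yields infinitely many isomorphism classes of indecomposables $Q(\lambda,1)$ with $\lambda\in k$. Let $t$ be transcendental over $k$. A subset of the affine line that is constructible over $k$ contains $t$ if and only if it is infinite, and it is then cofinite.

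It follows that $Q(t,1)$ is indecomposable. It also follows that $Q(t,1)$ does not descend to $k$, since otherwise almost all $Q(\lambda,1)$ would be isomorphic. Thus $t$ is algebraic over the field of moduli of $Q(t,1)$.

Take independent variables $t_1,\dots,t_r$ with $r=\lfloor n/e\rfloor$, and put $M=\bigoplus_i Q(t_i,1)$. By Lemma 2.3(1), every $t_i$ is algebraic over $k(M)$. Hence $\operatorname{ed}(M)\ge r$. ∎

## 4. Arbitrary base fields

Now $F$ is arbitrary. We use the following result.

**Theorem 4.1** (Crawley-Boevey [CB2, Theorems 4.4 and 5.4]). *Let $A_k$ be tame. There are only finitely many generic modules of each endolength (length over the endomorphism ring). For each generic $G$ one can choose $R_G=k[T,1/f_G]$ and an $A_k$–$R_G$-bimodule $Q_G$ with the following properties.*

1. *$Q_G$ is free over $R_G$ of rank the endolength of $G$, and $Q_G\otimes_{R_G}k(T)\cong G$.*
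2. *The functor $Q_G\otimes_{R_G}-$ preserves indecomposability and almost split sequences.*
3. *In each dimension, all but finitely many indecomposable $A_k$-modules have the form $Q_G\otimes_{R_G}R_G/(T-\lambda)^m$.*

Fix these choices. By (1), $G$ is an $A_{k(T)}$-module. Its Schur index is $s(G)=s(Q_G(t,1))$, for any $t\in\Omega\setminus k$.

**Lemma 4.2.** *Let $A_k$ be tame.*

1. *Every indecomposable $A_\Omega$-module descends to $k$ or is isomorphic to some $Q_G(t,m)$ with $t\notin k$.*
2. *For $t\notin k$, the modules $M_m=Q_G(t,m)$, $m\geq 1$, are indecomposable. With $M_0=0$, there are almost split sequences*
$$0\to M_m\to M_{m-1}\oplus M_{m+1}\to M_m\to0 .$$
3. *As an $A_k$-module, each such $M_m$ is a direct sum of copies of $G$.*

*Proof.* In each dimension, Theorem 4.1(3) involves finitely many pairs $(G,m)$ and finitely many exceptions. It therefore transfers to $\Omega$, giving (1).

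Over $k$, the sequences in (2) are the images of the almost split sequences of the modules $R_G/(T-\lambda)^m$. Their matrices are regular functions of $\lambda$. The almost split property is a first-order condition for each fixed dimension of the test module, so it transfers. So does indecomposability.

For (3), note that $\Omega[T]/(T-t)^m$ is a vector space over $k(T)$. ∎

The next proposition shows that the bottom of a tube controls the whole tube. It needs no separability assumption. Some care is required, because $F(M_m)$ need not contain $F(M_1)$. For example, in characteristic $p$ a Jordan block of size $p$ with eigenvalue $t$ descends to $F(t^p)$.

**Proposition 4.3.** *In Lemma 4.2(2), $s(M_m)$ divides $s(M_1)$ for every $m$.*

*Proof.* Call an indecomposable $A_L$-module $X$ *central* if $\Delta(X)$ has centre $L$.

Put $d=s(M_m)$, and let $N$ be the indecomposable module over $F(M_m)$ with $N_\Omega\cong M_m^d$. The centre $L$ of $\Delta(N)$ is purely inseparable over $F(M_m)$; embed it in $\Omega$. The multiplication map $\Delta(N)\otimes_{F(M_m)} L\to\Delta(N)$ has nilpotent kernel. Hence $N_L$ is indecomposable and central.

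*Claim.* Let $j\ge2$, and let $X$ be a central indecomposable $A_L$-module with $X_\Omega\cong M_j^d$. Then there is a central indecomposable $A_L$-module $W$ with $W_\Omega\cong M_{j-1}^d$.

Minimal projective presentations remain minimal under field extension, since $(\operatorname{rad}P)_\Omega\subseteq\operatorname{rad}(P_\Omega)$. So the Auslander–Reiten translation $\tau$ commutes with field extension, and dually so does $\tau^{-1}$. The module $X$ is not projective. Let
$$\xi:\quad0\to\tau X\to Y\to X\to0$$
be its almost split sequence.

The annihilator of $\xi$ in $\operatorname{End}(X)$ is the radical. Since $X$ is central, the annihilator of $\xi_\Omega$ is
$$(\operatorname{rad}\operatorname{End}X)\otimes_L\Omega=\operatorname{rad}\operatorname{End}(X_\Omega)=\mathrm M_d(\operatorname{rad}\operatorname{End}M_j).$$
View $\xi_\Omega$ as a $d\times d$ matrix over $\operatorname{Ext}^1(M_j,\tau M_j)$. Its entries lie in the socle of this $\operatorname{End}(M_j)$-module. The socle is the line spanned by the almost split class $\eta$ [ARS, V.2]. Thus $\xi_\Omega=C\eta$ with $C\in\mathrm M_d(\Omega)$. No nonzero element of $\mathrm M_d(\Omega)$ annihilates $\xi_\Omega$, so $C$ is invertible. Therefore
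$$Y_\Omega\cong(M_{j-1}\oplus M_{j+1})^d .$$

The modules $M_{j-1}$ and $M_{j+1}$ have different dimensions, so they are not conjugate. By Lemma 2.1, $Y$ has an indecomposable summand $W$ with $W_\Omega\cong M_{j-1}^{d'}$ for some $d'$. Moreover, every indecomposable summand of $Y$ whose extension contains $M_{j-1}$ is isomorphic to $W$. If $a$ is the multiplicity of $W$ in $Y$, then $d=ad'$.

The module $W$ is not injective. Let $b$ be the multiplicity of $X$ in the middle term $Y'$ of the almost split sequence starting at $W$. The bimodule of irreducible maps $\operatorname{Irr}(W,X)$ has dimension $a$ over $\Delta(W)$ and dimension $b$ over $\Delta(X)$ [ARS, VII.1]. Let $z$ be the degree over $L$ of the centre of $\Delta(W)$. Counting dimensions over $L$ gives
$$a\,z\,(d')^2=b\,d^2,\qquad\text{so}\qquad z=ab.$$

Put $h=\dim M_1$. Since $(\tau^{-1}W)_\Omega\cong W_\Omega$, we have
$$b\,d\,jh=b\dim X\le\dim Y'=2d'(j-1)h .$$
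Hence $ab<2$. So $a=b=z=1$ and $d'=d$, which proves the claim.

By descending induction, some indecomposable $A_L$-module extends to $M_1^d$. By Lemma 2.3(2), $F(M_1)\subseteq L$. Thus $M_1^{s(M_1)}$ descends to $L$, and the discussion after (2.1) gives $d\mid s(M_1)$. ∎

### Proof of Theorem B(1)

Suppose $A$ has (MF). By Proposition 2.4, all Schur indices equal $1$ and $A_k$ has (MF) over $k$. By Theorem A, $A_k$ is tame.

Conversely, suppose $A_k$ is tame and all $s(G)$ equal $1$. By Lemma 4.2(1) and Proposition 4.3, every indecomposable $A_\Omega$-module has Schur index $1$. Proposition 2.4 gives (MF).

If $F$ has dimension $\le1$ and $G$ is finite-dimensional, then $F(G)$ is algebraic over $F$, and $s(G)=1$ by (2.2). ∎

## 5. The formula for the Schur index

We prove Theorem B(2). Let $F$ be perfect, let $A_k$ be tame, and let $G$ be an indecomposable endofinite $A_k$-module.

Put $\kappa=k$ if $G$ is finite-dimensional, and $\kappa=k(t)$ if $G$ is generic. Write $S$ for $G$ regarded as an $A_\kappa$-module. Let $\Omega$ be an algebraic closure of $\kappa$, and put $M=S_\Omega$. In the generic case, $M=Q_G(t,1)$.

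The ring $\operatorname{End}_{A_k}(G)$ is local, as for every indecomposable endofinite module [CB3, §4]. The endolength of $G$ equals $\dim_\kappa S$, so the simple module of this ring has dimension one over $\kappa$. Its residue division ring is therefore $\kappa$. Hence the lengths in Theorem B(2) are the numbers
$$h(X)=\dim_\kappa\operatorname{Hom}_A(X,G)=\dim_\kappa\operatorname{Hom}_{A_\kappa}(X_\kappa,S).$$
Let $c$ be their greatest common divisor.

Put $E=F(M)\subseteq\kappa$ and $d=s(M)$. Let $N$ be the indecomposable $A_E$-module with $N_\kappa\cong S^d$. Then
$$\dim_E\operatorname{Hom}_A(X,N)=d\,h(X). \tag{5.1}$$
The space on the left is a module over the local algebra $\operatorname{End}_{A_E}(N)$. Its dimension is therefore divisible by $\dim_E\Delta(N)$, and hence by $d^2$. Thus $d\mid c$. It remains to prove $c\le d$.

**Step 1: the field $F'=E\cap k$ is finite over $F$, and $\kappa=E\otimes_{F'}k$.**

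Finiteness holds because $E/F$ is finitely generated. By Theorem A, $S$ descends to $k(M)=kE$. As an $A_k$-module, $G$ is then a direct sum of $[\kappa:kE]$ copies of a model. Since $G$ is indecomposable, $\kappa=kE$. Finally, $E$ and $k$ are linearly disjoint over $F'$, because $k/F'$ is Galois.

**Step 2: if $\sigma\in\operatorname{Gal}(k/F)$ and ${}^\sigma G\cong G$ as $A_k$-modules, then $\sigma$ fixes $F'$ pointwise.**

For finite-dimensional $G$ this is Lemma 2.2(2). Let $G$ be generic, and extend $\sigma$ to $\Omega$. The $A_\Omega$-module ${}^\sigma M$ is indecomposable and has the same dimension as $M$. As an $A_k$-module, it is a direct sum of copies of ${}^\sigma G\cong G$.

An $A_\Omega$-module that descends to $k$ is a direct sum of finite-dimensional $A_k$-modules. So Lemma 4.2 and the Krull–Schmidt–Azumaya theorem give ${}^\sigma M\cong Q_G(t',1)$ for some $t'\in\Omega\setminus k$. Choose $\rho\in\operatorname{Aut}(\Omega/k)$ with $\rho(t')=t$. Then ${}^{\rho\sigma}M\cong M$, so $\rho\sigma$ fixes $E$ pointwise. Hence $\sigma$ fixes $F'$ pointwise.

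**Step 3: every simple module over $B=\operatorname{End}_A(N)$ has dimension at most $d^2$ over the subfield $E\subseteq B$.**

The elements of $B$ are not required to be $E$-linear. Decompose the $A_k$-module
$$N\otimes_Fk=\bigoplus_{\iota}N_\iota,\qquad N_\iota=N\otimes_{F',\iota}k,$$
where $\iota$ runs over the $F$-embeddings $F'\to k$. By Step 1, $N_{\rm id}=N\otimes_E\kappa\cong G^d$. If $\sigma\in\operatorname{Gal}(k/F)$ extends $\iota$, then $1\otimes\sigma$ maps $N_{\rm id}$ onto $N_\iota$. So $N_\iota\cong({}^\sigma G)^d$.

By Step 2, different embeddings give non-isomorphic conjugates of $G$. Therefore the ring $\Lambda=\operatorname{End}_{A_k}(N\otimes_Fk)$ satisfies
$$\Lambda/\operatorname{rad}\Lambda=\prod_\iota\Lambda_\iota,\qquad \Lambda_{\rm id}\cong\mathrm M_d(\kappa),$$
where $\Lambda_\iota$ is the semisimple quotient of $\operatorname{End}_{A_k}(N_\iota)$.

The group $\operatorname{Gal}(k/F)$ acts on $\Lambda$ by conjugation. It fixes $B\otimes1$ and permutes the factors $\Lambda_\iota$ transitively. The stabiliser $\operatorname{Gal}(k/F')=\operatorname{Gal}(\kappa/E)$ acts $\kappa$-semilinearly on $\Lambda_{\rm id}$. Fixed vectors that are independent over $E$ remain independent over $\kappa$. Thus the image of the natural ring homomorphism $\pi:B\to\Lambda_{\rm id}$ has dimension at most $d^2$ over $E$.

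If $\pi(\beta)=0$, transitivity gives $\beta\otimes1\in\operatorname{rad}\Lambda$. Then $(1-\beta)\otimes1$ is bijective, and hence so is $1-\beta$. Therefore $\ker\pi\subseteq\operatorname{rad}B$. Every simple $B$-module is thus a quotient of $\pi(B)$, which proves Step 3.

**Step 4: conclusion.**

We use the standard argument that endosubmodules of endofinite modules are subgroups of finite definition; compare [CB3, §4]. Since $\dim_EN<\infty$, there is a simple $B$-submodule $U\subseteq N$. Write $U=Bw$.

The module $N$ is the directed union of its $A$-submodules $X\ni w$ that are finite-dimensional over $F$. So $B=\varprojlim_X\operatorname{Hom}_A(X,N)$. The $E$-subspaces
$$U_X=\{\varphi(w):\varphi\in\operatorname{Hom}_A(X,N)\}\subseteq N$$
decrease as $X$ grows, so they are eventually constant. Directed inverse limits are exact on finite-dimensional vector spaces. The eventual value is therefore $Bw=U$.

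For large $X$ we thus have an exact sequence
$$0\to\operatorname{Hom}_A(X/Aw,N)\to\operatorname{Hom}_A(X,N)\to U\to0 .$$
By (5.1) and Step 3,
$$0<d\,\bigl(h(X)-h(X/Aw)\bigr)=\dim_EU\le d^2 .$$
The difference in parentheses is a multiple of $c$. Hence $c\le d$, and so $c=d$. ∎

## 6. Transcendental extensions

We first show that one variable suffices for a counterexample whenever $F$ is not algebraically closed.

**Lemma 6.1.** *Suppose $F$ is not algebraically closed. Then there exist:*

* *involutions $g_1,g_2\in\operatorname{Aut}(F(t)/F)$ whose product $\gamma$ has prime order $\ell$;*
* *a finite separable extension $F'/F$;*
* *a nonzero element $b\in F'(t)^{\gamma}$ that is not a norm from $F'(t)$, where $\gamma$ acts trivially on $F'$.*

*Proof.* First let $F=\mathbb F_2$. Take $F'=F$ and two distinct involutions in $\mathrm{PGL}_2(\mathbb F_2)\cong S_3$, so that $\ell=3$. The field $\mathbb F_2(t)$ has exactly two places of degree three, so $\gamma$ fixes both. They are unramified over $F(t)^\gamma$, because the fixed points of $\gamma$ on $\mathbb P^1$ have degree at most two. The places below them are therefore inert. Norms have valuation divisible by $\ell$ at an inert place, so we can take $b$ to be a uniformiser at such a place.

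Now let $F\ne\mathbb F_2$ and $p=\operatorname{char}F$. If $F$ is separably closed, it is imperfect, and we put $\ell=p$. Otherwise let $\ell$ be the least prime dividing the degree of some finite Galois extension of $F$. If $\ell\ne p$, then $F$ contains a primitive $\ell$-th root of unity $\zeta$, because $[F(\zeta):F]$ divides $\ell-1$. Choose the involutions as follows. In each case $F(t)^\gamma=F(w)$.

| Case | $g_1(t)$ | $g_2(t)$ | $w$ |
|---|---|---|---|
| $\ell\ne p$ | $1/t$ | $\zeta/t$ | $t^\ell$ |
| $\ell=p>2$ | $-t$ | $1-t$ | $t^p-t$ |
| $\ell=p=2$, with $a\in F\setminus\mathbb F_2$ | $t+a$ | $t+a+1$ | $t^2-t$ |

Suppose $F$ is not separably closed. Then some finite separable extension $F'$ of $F$ has a cyclic extension of degree $\ell$. By Kummer or Artin–Schreier theory, there is $c\in F'$ such that $w-c$ is irreducible in $F'[t]$. The place $w=c$ is then inert, and we take $b=w-c$.

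Suppose $F$ is separably closed. Take $F'=F$ and $b\in F\setminus F^p$. A norm $\prod_{i\in\mathbb F_p}f(t+i)$ has leading coefficient in $F^p$, so $b$ is not a norm. ∎

### Proof of Theorem C

(1)⇒(2) is trivial.

(3)⇒(1). Take $\Omega=\overline K$. By Tsen's theorem, every field between $F$ and $\Omega$ has dimension $\le1$. By (2.2) and Lemma 2.3(3), every $A_K$-module descends to its field of moduli.

(2)⇒(3). Let $A$ be the path algebra of the three-arrow Kronecker quiver. If $F$ is algebraically closed and $\operatorname{trdeg}_FK\ge2$, then $K\supseteq F(u,v)$. Since $A$ is wild, the module constructed in §3 contradicts (2), by $(*)$.

Suppose now that $F$ is not algebraically closed. We have $K\supseteq F(t)$. Take the data of Lemma 6.1. The group $\Gamma=\langle g_1,g_2\rangle$ is dihedral of order $2\ell$. Put
$$E=F(t)^\Gamma,\qquad E_i=F(t)^{g_i},\qquad E'=F'(t)^\gamma .$$
Then $E_1\cap E_2=E$. Galois theory gives $F(t)^\gamma\otimes_EE_i=F(t)$, and hence $E'\otimes_EE_i=F'(t)$.

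The cyclic algebra $D=(F'(t)/E',\gamma,b)$ has prime degree $\ell$ and is not split, so it is a division algebra. As an $E$-algebra it is generated by two elements: a primitive element $\theta$ of the separable extension $F'(t)/E$, and the standard generator $y$ with $y^\ell=b$.

For $L\supseteq E$ and a module $P$ over $D\otimes_EL$, let $\Psi(P)$ be the representation with the space $P$ at both vertices and the three maps $1,\theta,y$. The functor $\Psi$ is fully faithful and commutes with scalar extension.

Since $D\otimes_EE_i\cong\mathrm M_\ell(F'(t))$, this algebra has a module $P_i$ such that $P_i^\ell$ is the regular module. Hence
$$\bigl(\Psi(P_1)_{F(t)}\bigr)^\ell\cong\Psi(D)_{F(t)}\cong\bigl(\Psi(P_2)_{F(t)}\bigr)^\ell .$$
So $M=\Psi(P_1)_{F(t)}\cong\Psi(P_2)_{F(t)}$ descends to both $E_1$ and $E_2$.

If $M$ had a model $N$ over $E$, then $\Psi(D)\cong N^\ell$. This is impossible, since $\operatorname{End}\Psi(D)=D^{\rm op}$ is a division ring. By $(*)$, $M_K$ has no minimal field of definition. ∎

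## 7. Applications

### Hereditary algebras

Let $F$ be perfect and $A$ hereditary. Then $A_k$ is Morita equivalent to the path algebra of an acyclic quiver, and $\operatorname{Gal}(k/F)$ permutes its vertices.

**Corollary 7.1.** *Let $F$ be perfect of dimension $\le1$, for example finite, and let $A$ be hereditary. Then $A$ has (MF) if and only if the following two conditions hold.*

1. *Every connected component of the quiver of $A_k$ is Dynkin or extended Dynkin.*
2. *For each extended Dynkin component $C$, with null root $\delta$, the integers $\sum_{i\in O\cap C}\delta_i$ have greatest common divisor $1$. Here $O$ runs over the Galois orbits of vertices.*

*Proof.* Condition (1) says that $A_k$ is tame. Assume it. We use the standard structure of the module category of an extended Dynkin quiver [Ri, §3.6].

Generic modules are supported on extended Dynkin components, and each such component $C$ supports one, say $G$. By Lemma 4.2, $M=Q_G(t,1)$ lies at the mouth of a homogeneous tube, and no module of this tube descends to $k$. In particular, $M$ has dimension vector $\delta$.

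Let $X$ be an $A$-module. Let $X'$ be the sum of the preprojective summands of $X_k$ supported on extended Dynkin components. The other summands of $X_k$ have no nonzero maps to $M$, and $\operatorname{Ext}^1(X'_\Omega,M)=0$. So $h(X)=\langle\underline{\dim}\,X',\delta\rangle$, where $\langle\ ,\ \rangle$ is the Euler form.

The vector $\underline{\dim}\,X'$ is Galois invariant. The dimension vectors of the indecomposable projectives $P_i$ form a $\mathbb Z$-basis permuted by the Galois group, and $\langle\underline{\dim}\,P_i,\delta\rangle=\delta_i$. Hence $h(X)$ is an integer combination of the sums in (2).

Conversely, $\bigoplus_{i\in O}P_i$ has field of moduli $F$, by Lemma 2.2(2). It descends to $F$ by (2.2) and Lemma 2.3(3), and its model $X$ has $h(X)=\sum_{i\in O\cap C}\delta_i$. So the greatest common divisor in (2) equals $s(G)$, and Theorem B applies. ∎

For example, take $F=\mathbb F_q$ and
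$$A=\begin{pmatrix}\mathbb F_{q^4}&\mathbb F_{q^4}\\0&\mathbb F_q\end{pmatrix}.$$
The quiver has type $\widetilde D_4$, and the orbit sums are $2$ and $4$. So $A_k$ is tame, but $A$ does not have (MF). This reflects the known phenomenon of noncommutative function fields for tame hereditary algebras; see [Ku].

### Group algebras

**Corollary 7.2.** *Let $H$ be a finite group and $F$ a field of characteristic $p>0$. If $p=2$, assume $F\supseteq\overline{\mathbb F}_2$. Then $FH$ has (MF) if and only if a Sylow $p$-subgroup of $H$ is cyclic, or $p=2$ and it is dihedral (including the Klein four-group), semidihedral or generalised quaternion.*

*Proof.* Over an algebraically closed field of characteristic $p$, these are exactly the groups with tame group algebra, and the cyclic case has finite representation type [BD]. Necessity follows from Theorem B.

In the cyclic case $\overline{\mathbb F}_pH$ has no generic modules, so $\mathbb F_pH$ has (MF) by Theorem B. In the other cases $\overline{\mathbb F}_2H$ has (MF) by Theorem A. By Proposition 2.4, the property passes to $FH$. ∎

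### Imperfect fields

Theorem B involves the representation type of $A_k$ rather than that of $A$, and the distinction matters. Let $p$ be odd, let $F=\overline{\mathbb F}_p(a)$ with $a$ transcendental, and put
$$A=F(a^{1/p})[y]/(y^p).$$
Then $F$ is $C_1$ and $A$ has finite representation type. However, $A_k\cong k[x,y]/(x^p,y^p)\cong k[(\mathbb Z/p)^2]$ is wild, so $A$ fails (MF). Thus the hypothesis that $F$ be perfectly closed in $K$ cannot be removed from [BR, Theorem 1.2].

The same algebra shows that Theorem 1.3 of the February 2017 version of [BR] needs an additional hypothesis, such as that $F$ be perfect. That theorem asserts $\operatorname{ed}(M)=0$ for algebras of finite representation type over a $C_1$-field. For $t\notin k$, let $x$ and $y$ act on $\Omega[\varepsilon]/(\varepsilon^2)$ as $\varepsilon$ and $t\varepsilon$. The annihilator of this module meets $\Omega x+\Omega y$ in the line $\Omega(y-tx)$, which is not defined over $k$. So the module has positive essential dimension.
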